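# Priced Hybrid Games with One Variable Are Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Priced timed games are decidable with one clock and undecidable with two. We extend the decidable side to turn-based games with one bounded continuous variable that increases in some locations and decreases in others. Prices may have both signs, transitions may be random, and both prices and probabilities may depend non-linearly on the variable. For semialgebraic data, we show that the value functions are semialgebraic and computable. This holds for reachability probabilities, and for expected costs when positive probabilities are bounded away from zero. In particular, it settles the one-clock case of a question of Sproston on clock-dependent probabilities. For linear data, the value functions are piecewise affine with at most exponentially many cutpoints. We also show that exponentially many cutpoints already occur in simple priced timed games whose weights are written in unary. This refutes the pseudo-polynomial complexity claimed for these games in the literature.

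## 1 Introduction

Controller synthesis is commonly cast as a game. One player, Min, has to lead a system to a target as cheaply as possible, and the other, Max, stands for a hostile environment. In a *priced timed game* (PTG), the arena is a timed automaton in which delays and transitions have prices. The *value* of a configuration is the least cost that Min can guarantee, and the *value problem* asks to compare it with a threshold.

This problem is decidable with one clock and undecidable with two. A clock, however, is a very particular continuous quantity. The level of a tank or the charge of a battery goes down as well as up. The cost of changing it is rarely linear, and the probability of a failure may depend on it. We show that decidability survives when the clock is replaced by such a variable. We call the resulting model *priced hybrid games* (PHGs). In each location the variable moves in a prescribed direction, and the owner of the location decides how far.

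For example, consider a tank with level $x\in[0,1]$. In location $\ell_0$, Min either quits and pays $2$, or raises the level for free to some $y$ and hands over to Max. Max either stops the game, at cost $1-y$, or lowers the level to some $y'$, at cost $2(y^2-y'^2)-1$, and returns to $\ell_0$. If Min always chooses the same $y<1/\sqrt2$, each round costs at most $2y^2-1<0$, so she can afford to quit after enough rounds. If she chooses $y\ge 1/\sqrt2$, Max empties the tank at no loss. The value of $(\ell_0,\nu)$ is $\max(1,2\nu^2)-1/\sqrt2$. Thus values may be irrational and value functions curved. Moreover, as in the linear example of [19] on which this one is modelled, no bound on the length of plays gives the exact value.

**Related work.** PTGs were introduced in [1, 5]. The value problem is undecidable [6], already with two clocks [14]. With one clock and non-negative prices it is decidable [7], in exponential time [15, 20], and PSPACE-hard [11]. These algorithms reduce the problem to *simple* PTGs (SPTGs), which have no resets and only the guard $[0,1]$.

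Brihaye, Geeraerts, Haddad, Lefaucheux and Monmege [8] solved SPTGs with arbitrary weights in exponential time, and the journal version [9] announces pseudo-polynomial time. Monmege, Parreaux and Reynier [19] then proved all one-clock PTGs decidable, by unfolding the game. The SPTG algorithms sweep the clock values from right to left and compare slopes with price-rates. Such a sweep is not available when the variable moves both ways.

Optimal control of o-minimal hybrid games was studied in [3, 4] under the *strong reset* hypothesis, by which every transition erases the continuous state. Expected prices in probabilistic timed models were studied in [13, 17]. Sproston [22] introduced clock-dependent probabilities, proved reachability undecidable with three clocks, and raised the cases of one and two clocks. He later solved the case of one clock, one player and affine probabilities, under an initialisation condition which forces the clock to take an integer value between two clock-dependent transitions [23].

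**Contributions.** Our main result (Theorem 1) is that the value functions of a PHG are definable in every o-minimal structure that defines its data, and computable when the data are semialgebraic. There is no hypothesis on cycles, on resets or on the signs of prices. As far as we know, decidability is new even for deterministic games with constant speeds of both signs and linear prices. It is also new for deterministic one-clock games with polynomial prices.

As in [7, 8, 20], the proof removes one non-urgent location at a time. The new ingredient is the choice of that location. We compare the value with that of the game in which the variable cannot move, and follow the location where the gap is largest. We show that, up to boundedly many cuts, some such location can be replaced by a final one. Two of our tools, semicontinuous envelopes and small bumps added to subsolutions, come from Perron's method for Hamilton–Jacobi equations [16].

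For linear games we obtain an exponential bound on the number of cutpoints (Theorem 13). We then construct SPTGs with $2^n$ cutpoints whose size and weights are polynomial in $n$ (Theorem 14). Hence the pseudo-polynomial bound of [9] does not hold. The exponential bound of [8] is not affected. We only compute values, and leave aside the finite representation of strategies.

Two auxiliary proofs are given in the appendix.

## 2 Priced hybrid games: syntax, semantics, and preliminary results

**Notations and definitions.** Let $\mathbb T=\mathbb R\cup\{-\infty\}$, with the order topology. Vectors are compared componentwise, and $y-c$ is obtained by subtracting the real $c$ from all components of $y$. Intervals may be singletons. *Monotone* means non-decreasing or non-increasing.

An expansion of the ordered field of reals is *o-minimal* if all its definable subsets of $\mathbb R$ are finite unions of intervals. The field itself is o-minimal. Its definable sets are called *semialgebraic*, and its theory is decidable [24]. We use one fact about o-minimal structures, the uniform monotonicity theorem [10, Chapter 3]:

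> For every definable family of functions $[0,1]\to\mathbb R$ there is an integer $k$ with the following property. For each function of the family, $[0,1]$ splits into at most $k$ points and open intervals on which the function is continuous, and either constant or strictly monotone.

A PHG has a finite set of locations $L=L_{\sf Min}\uplus L_{\sf Max}\uplus L_{\sf rnd}\uplus L_f$, where the last two sets contain the *random* and the *final* locations. It comes with the following data.

- Each location has a direction in $\{+1,-1,0\}$. Locations of direction $0$ are *urgent*, and they include all random and final ones. We write $\nu\preceq_\ell\nu'$ if $\nu'=\nu$ or the sign of $\nu'-\nu$ is the direction of $\ell$.
- There are finitely many transitions $\delta=(\ell,I,\ell')$, with $\ell\notin L_f$ and a *guard* $I\subseteq[0,1]$.
- Each location has a *potential* $R_\ell$, and each transition has a *price* $\pi_\delta$. These are bounded functions $[0,1]\to\mathbb R$.
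- Each final location has a *final cost* $\varphi_\ell$, which is a bounded function or the constant $-\infty$.
- Transitions leaving a random location have probabilities $p_\delta\colon[0,1]\to[0,1]$ that sum to $1$. The guard of such a transition is $\{\nu\mid p_\delta(\nu)>0\}$.

We let $N=N_{\sf Min}\uplus N_{\sf Max}$ be the set of non-urgent locations.

A configuration is a pair $(\ell,\nu)\in L\times[0,1]$. A *move* from it consists of a transition $\delta=(\ell,I,\ell')$ and a valuation $\nu'\in I$ with $\nu\preceq_\ell\nu'$. It leads to $(\ell',\nu')$ and costs
$$R_\ell(\nu')-R_\ell(\nu)+\pi_\delta(\nu').$$
The move is chosen by the owner of $\ell$, or drawn according to the $p_\delta(\nu)$ if $\ell$ is random. Plays stop in final locations. We assume that every other configuration has a move. This can be enforced by giving each player a losing transition: to a non-final sink for Min, and to a final location of cost $-\infty$ for Max.

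A strategy maps finite plays to moves. A pair of strategies and an initial configuration define a finitely branching Markov chain. We consider two payoffs, both of which Min minimises.

- The *expected cost* is $\mathbb E[\sum_i c_i+\varphi]$, where the $c_i$ are the costs of the moves and $\varphi$ is the final cost, provided that $L_f$ is reached almost surely and $\mathbb E[\sum_i|c_i|]<\infty$. Otherwise it is $+\infty$. For this payoff we assume that all $p_\delta$ take values in $\{0\}\cup[p_0,1]$ for some $p_0>0$. Without random locations, this is the payoff of [8].
- The *reachability payoff* is minus the probability of reaching $L_f$. For this payoff we set $R_\ell=\pi_\delta=0$ and $\varphi_\ell=-1$, and make no assumption on the $p_\delta$.

The upper value $\overline{\sf Val}$ is the infimum over Min's strategies of the supremum over Max's strategies of the payoff. The lower value $\underline{\sf Val}\le\overline{\sf Val}$ takes these in the other order. The game is *determined* if they agree, and we then write $\sf Val$.

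**Modelling.** Suppose that in $\ell$ the variable obeys $\dot x=f(x)$, where $f$ is continuous and does not vanish, and that cost accrues at a continuous rate $r(x)$. Then the direction of $\ell$ is the sign of $f$, and $R_\ell$ is a primitive of $r/f$. Invariants are enforced by guards.

A reset is a location of direction $-1$ and potential $0$ whose only transition has guard $\{0\}$. So, after rescaling, the one-clock PTGs of [8, 19] are PHGs, and resets need no separate treatment.

A PHG is *definable* if its guards and functions are definable in one o-minimal structure. It is *effective* if they are given by parameter-free formulas and the theory of that structure is decidable. Semialgebraic games, given by formulas with integer coefficients, are effective.

**Theorem 1.** *For both payoffs, every definable PHG is determined, and its value functions are definable in the same structure. If the PHG is effective, formulas defining its value functions can be computed. In particular, the value problem is decidable for semialgebraic PHGs.*

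Until the end of Section 4 we fix a definable PHG. We split $[0,1]$ into finitely many points and open intervals, called *cells*, such that guards are unions of cells and all functions of the game are continuous on each cell.

**Properties of the value.** Let $B$ be a real number. For $y\in\mathbb T^L$ and $\delta=(\ell,I,\ell')$, put $t_\delta=\pi_\delta(\nu)+y_{\ell'}$. Define
$$G_\nu(y)_\ell=\begin{cases}\varphi_\ell(\nu)&\ell\in L_f,\\ \min(B,\ \min_\delta t_\delta)&\ell\in L_{\sf Min},\\ \min(B,\ \max_\delta t_\delta)&\ell\in L_{\sf Max},\\ \min(B,\ \sum_\delta p_\delta(\nu)\,t_\delta)&\ell\in L_{\sf rnd}.\end{cases}$$
Here $\delta$ ranges over the transitions from $\ell$ whose guard contains $\nu$, with $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. The map $G_\nu$ is order-preserving and satisfies
$$G_\nu(y-c)\ge G_\nu(y)-c\qquad\text{for all }c\ge0.\tag{1}$$
It is jointly continuous in $(\nu,y)$ when $\nu$ ranges over a cell.

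For $Y\colon[0,1]\to\mathbb T^L$, let
$$F(Y)_\ell(\nu)=\operatorname*{opt}_{\nu'\,:\ \nu\preceq_\ell\nu'}\big(R_\ell(\nu')-R_\ell(\nu)+G_{\nu'}(Y(\nu'))_\ell\big),$$
where opt is $\inf$ for $\ell\in L_{\sf Min}$ and $\sup$ otherwise. We call $Y$ a *subsolution* if $Y\le F(Y)$. The operator $F$ is order-preserving and uniformly bounded above. By the Knaster–Tarski theorem there is a greatest subsolution $V$, and $V=F(V)$.

**Proposition 2.** *There are a rational $B$ and a set $W$ of configurations, which is a union of sets $\{\ell\}\times\text{cell}$, with the following property. Restrict the guards of Min to the moves that lead into $W$, and define $V$ from the restricted guards. Then the upper and lower values of the original game both equal $V$ on $W$, and $+\infty$ outside $W$. For effective games, $B$ and $W$ are computable.*

The proof is in Appendix A. From now on we study $V$. For $\ell\in N$, put
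$$h_\ell=V_\ell+R_\ell,\qquad g_\ell(\nu)=G_\nu(V(\nu))_\ell+R_\ell(\nu).$$
Then $h_\ell(\nu)$ is the infimum (for Min) or the supremum (for Max) of $g_\ell(\nu')$ over $\nu\preceq_\ell\nu'$. So $h_\ell$ is monotone. In the direction of $\ell$, it is non-decreasing for Min and non-increasing for Max. Also,
$$V_\ell(\nu)\le G_\nu(V(\nu))_\ell\quad\text{for }\ell\notin N_{\sf Max},\qquad\text{with equality for }\ell\notin N.\tag{2}$$

The next lemma is how we use the maximality of $V$. When we apply it to a function given on a subinterval, we extend that function by $-\infty$.

**Lemma 3.** *Let $Y\colon[0,1]\to\mathbb T^L$ and $Y'=\max(Y,V)$. Suppose that, whenever $Y_\ell(\nu)>V_\ell(\nu)$:*

*(a) $Y_\ell(\nu)\le G_\nu(Y(\nu))_\ell$, and*

*(b) if $\ell\in N_{\sf Min}$, then $Y_\ell(\nu)+R_\ell(\nu)\le Y'_\ell(\nu')+R_\ell(\nu')$ for all $\nu'$ with $\nu\preceq_\ell\nu'$.*

*Then $Y\le V$.*

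*Proof.* We check that $Y'$ is a subsolution. Where $Y'$ equals $V$, this follows from $V=F(V)\le F(Y')$. Suppose that $Y_\ell(\nu)>V_\ell(\nu)$. If $\ell\notin N_{\sf Min}$, then $F(Y')_\ell(\nu)\ge G_\nu(Y'(\nu))_\ell$, and (a) suffices. If $\ell\in N_{\sf Min}$, then (a) and (2) give $Y'_\ell(\nu')\le G_{\nu'}(Y'(\nu'))_\ell$ for every $\nu'$, and (b) concludes. ∎

**Lemma 4.** *On each open cell, all $V_\ell$ and $g_\ell$ are upper semicontinuous.*

*Proof.* On the cell, let $Y_\ell(\nu)=\inf_U\sup_U V_\ell$, where $U$ ranges over the neighbourhoods of $\nu$. Since $G$ is continuous and order-preserving,
$$\inf_U\ \sup_{\nu'\in U}G_{\nu'}(V(\nu'))_\ell\le G_\nu(Y(\nu))_\ell.\tag{3}$$
We apply Lemma 3. For $\ell\notin N_{\sf Max}$, condition (a) follows from (2) and (3). For $\ell\in N_{\sf Max}$, the number $h_\ell(\nu')$ is at most the maximum of $h_\ell(\nu)$ and of the supremum of $g_\ell$ between $\nu$ and $\nu'$. By (3), $Y_\ell(\nu)\le\max\big(V_\ell(\nu),G_\nu(Y(\nu))_\ell\big)$, which gives (a). Condition (b) follows from the monotonicity of $h_\ell$. Hence $Y=V$, and (3) then gives the claim for $g_\ell$. ∎

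## 3 Games with only urgent locations

If $h_\ell$ is a constant $b_\ell$ on some interval, then $\ell$ behaves there like a final location of cost $b_\ell-R_\ell$. We now consider games in which the locations of a set $S\subseteq N$ are replaced in this way, and all the others are made urgent. For $b\in\mathbb T^N$, define
$$G^{S,b}_\nu(y)_\ell=\begin{cases}b_\ell-R_\ell(\nu)&\ell\in S,\\ \max\big(G_\nu(y)_\ell,\ b_\ell-R_\ell(\nu)\big)&\ell\in N_{\sf Max}\setminus S,\\ G_\nu(y)_\ell&\text{otherwise.}\end{cases}$$
The second line offers Max an *exit*, which will only serve to keep some values finite. The map $G^{S,b}_\nu$ is order-preserving, is bounded above, and satisfies (1). Let $z^{S,b}(\nu)$ be the greatest $y$ with $y\le G^{S,b}_\nu(y)$. It is a fixed point.

An interval is *elementary* if $V=z^{S,b}$ on it, for some $S$ and $b$ such that $b_\ell=-\infty$ for all $\ell\notin S$. Subintervals of elementary intervals are elementary. Our goal is to split $[0,1]$ into a bounded number of elementary intervals. The base case is the following.

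**Lemma 5.** *An interval on which all $h_\ell$, $\ell\in N$, are constant is elementary. In particular, singletons are elementary.*

*Proof.* Let $b$ be the vector of these constants. By (2), $V(\nu)$ is a fixed point of $G^{N,b}_\nu$, so $V\le z^{N,b}$ on the interval. The two functions agree on $N$, so Lemma 3 applies to $Y=z^{N,b}$ and gives the converse. ∎

**Lemma 6.** *There is an integer $Z$ such that, for all $S$ and $b$, the interval $[0,1]$ splits into at most $Z$ points and open intervals, on each of which:*

*(i) every $z^{S,b}_\ell$ is either constantly $-\infty$, or finite and continuous;*

*(ii) among the function $0$ and the finite functions $z^{S,b}_\ell+R_\ell$, the difference of any two is constant or strictly monotone.*

*For effective games, $Z$ is computable.*

*Proof.* Encode a vector over $\mathbb T$ by the set of its infinite components and the values of the others. Then $z^{S,b}(\nu)$ is a first-order definable function of $(b,\nu)$, and uniform monotonicity gives $Z$. For a given integer $Z$, the statement of the lemma is a first-order sentence. So, in the effective case, we can try $Z=1,2,\dots$ in turn. ∎

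## 4 Solving general PHGs

We compare $V$ with $z=z^{S,b}$ on an open interval $K$ contained in a cell. In Lemmas 7 to 10 we assume that, on $K$:

- $h_\ell=b_\ell$ for $\ell\in S$, and $h_\ell$ is finite for $\ell\in N\setminus S$;
- $-\infty<b_\ell<h_\ell$ for $\ell\in N_{\sf Max}\setminus S$;
- $z$ satisfies (i) and (ii) of Lemma 6.

Write $G'=G^{S,b}$, $q_\ell=z_\ell+R_\ell$ and $n=|N|$. We also use an extra index $0$, with $h_0=q_0=0$. An interval is *reducible* if $h_\ell$ is constant on it for some $\ell\in N\setminus S$.

**Bounding the value from above.** The first step shows that $V$ exceeds $z$ only on a few reducible intervals.

**Lemma 7.** *The interval $K$ is covered by at most $n$ reducible intervals and one interval on which $V\le z$.*

*Proof.* In this proof, indices range over $\{0\}\cup(N_{\sf Max}\setminus S)$. Thanks to the exits, all $q_i$ are finite and continuous. Put
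$$d_i=h_i-q_i,\qquad D=\max_i d_i\ge0,\qquad u_i=D+q_i.$$
Thus $d_\ell=V_\ell-z_\ell$.

*Step 1. If $D(\nu)=0$, then $V(\nu)\le z(\nu)$. If $D(\nu)>0$, then some $j\neq0$ satisfies $d_j(\nu)=D(\nu)$ and $g_j(\nu)<h_j(\nu)$.*

We omit $\nu$. Let $c\ge0$, and suppose that $g_\ell=h_\ell$ for all indices $\ell$ with $d_\ell>c$. We claim that $y=\max(z,V-c)$ satisfies $y\le G'(y)$. This is clear in the components where $y_\ell=z_\ell$. In the others we have $V_\ell\le G'(V)_\ell$. Indeed, this holds by definition if $\ell\in S$, by our supposition if $\ell\in N_{\sf Max}\setminus S$, and by (2) otherwise. By (1),
$$y_\ell=V_\ell-c\le G'(V-c)_\ell\le G'(y)_\ell.$$
The maximality of $z$ now gives $V-c\le z$.

If $D=0$, take $c=0$. If $D>0$, take for $c$ the largest $d_i$ that is smaller than $D$. The conclusion $V-c\le z$ is then false, so the supposition fails for some $j$ with $d_j=D$.

*Step 2. For every $\nu\in K$, there is $j$ such that $d_j(\nu)=D(\nu)$ and $h_j$ is constant near $\nu$.*

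If $D(\nu)=0$, take $j=0$. Otherwise take $j$ from Step 1. By Lemma 4, there is $\eta>0$ such that $g_j\le h_j(\nu)-\eta$ on an interval around $\nu$. For $\nu_1\preceq_j\nu_2$ in this interval, $h_j(\nu_1)$ is the maximum of $h_j(\nu_2)$ and of the supremum of $g_j$ between the two points. Taking first $\nu_1=\nu$, then $\nu_2=\nu$, shows that $h_j$ is constant there.

In particular, $D$ is lower semicontinuous. By Lemma 4 it is therefore continuous.

*Step 3. Each $u_i$ is constant near each of its local maxima.*

Let $\nu$ be a local maximum of $u_i$, and take $j$ from Step 2. Near $\nu$ we have
$$u_i\ge h_j(\nu)+q_i-q_j,$$
with equality at $\nu$. So $q_i-q_j$ is not strictly monotone. It is therefore constant, and $\nu$ is also a local minimum.

*Step 4. Conclusion.*

Every local minimum $\nu$ of $u_i$ is a global minimum on $K$. Indeed, suppose that $u_i(\nu')<u_i(\nu)$. Among the maximisers of $u_i$ on the segment between $\nu$ and $\nu'$, take the one closest to $\nu'$. It is interior to the segment, and it contradicts Step 3. In the same way, $u_0=D$ cannot be positive between two of its zeros. So $\{D=0\}$ is an interval, and $V\le z$ on it.

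Now let $D(\nu)>0$, and take $j\ne0$ from Step 2. We have $u_j\ge h_j$, with equality at $\nu$, and $h_j$ is constant near $\nu$. So $\nu$ is a local minimum of $u_j$, and $h_j(\nu)=\inf_K u_j$. Since $h_j$ is monotone, the set on which it takes this one value is an interval, and this interval is reducible. There are at most $n$ choices for $j$. ∎

**Bounding the value from below.** The previous argument cannot be dualised, because $z$ is a greatest fixed point and need not be the only one. We use the maximality of $V$ instead.

In Lemmas 8 to 10, indices range over $0$ and the locations $\ell\in N_{\sf Min}\setminus S$ for which $z_\ell$ is finite on $K$. We now put
$$d_i=q_i-h_i,\qquad D=\max_i d_i\ge0,\qquad u_i=D-q_i.$$
Thus $d_\ell=z_\ell-V_\ell$, and each difference $u_i-u_j$ is constant or strictly monotone.

**Lemma 8.** *Let $\alpha\le\beta$ in $K$, and let $E\colon[\alpha,\beta]\to\mathbb R$ satisfy $E\ge D$ at $\alpha$ and at $\beta$. Suppose that, for each index $i$, either $d_i\le E$ on $[\alpha,\beta]$, or $E-q_i$ is monotone. Then $z-E\le V$, and hence $D\le E$, on $[\alpha,\beta]$.*

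*Proof.* The hypothesis for $i=0$ gives $E\ge0$ in both cases. We apply Lemma 3 to $Y=z-E$ on $[\alpha,\beta]$. By (1), $Y\le G'(Y)$. Since $b_\ell\le h_\ell$ for $\ell\in S\cup N_{\sf Max}$, we have $G'(Y)_\ell\le\max(V_\ell,G(Y)_\ell)$. This gives (a).

For (b), let $\ell\in N_{\sf Min}$ and $Y_\ell(\nu)>V_\ell(\nu)$. Then $\ell\notin S$ and $z_\ell$ is finite, so $\ell$ is an index, and $d_\ell(\nu)>E(\nu)$. Hence $Y_\ell+R_\ell=q_\ell-E$ is monotone.

Suppose that it were non-increasing in the direction of $\ell$. Then $Y_\ell-V_\ell=(Y_\ell+R_\ell)-h_\ell$ would be monotone. This is impossible, since it is positive at $\nu$ and non-positive at $\alpha$ and $\beta$.

So $Y_\ell+R_\ell$ is non-decreasing in the direction of $\ell$. At the end of $[\alpha,\beta]$ it is at most $h_\ell$, which is non-decreasing from there on. This gives (b). ∎

**Lemma 9.** *There are no $\alpha<\nu<\beta$ in $K$ and $\eta>0$ such that every index $i$ satisfies one of the following:*

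*(A) $d_i\le D-\eta$ on $[\alpha,\beta]$;*

*(B) $u_i$ is monotone on $[\alpha,\beta]$, and $u_i(\alpha)\ne u_i(\nu)\ne u_i(\beta)$.*

*Proof.* Suppose that there are. Consider the indices of type (B) with $u_i$ non-decreasing. Their differences are monotone, so one of them, $i^+$, is such that $u_i-u_{i^+}$ is non-decreasing for all of them. Put $e^+=u_{i^+}-u_{i^+}(\alpha)$. If there is no such index, put $e^+(t)=t-\alpha$.

Likewise, among the indices of type (B) with $u_i$ non-increasing, choose $i^-$ such that all $u_i-u_{i^-}$ are non-increasing. Put $e^-=u_{i^-}-u_{i^-}(\beta)$, or $e^-(t)=\beta-t$ if there is no such index.

On $[\alpha,\beta]$, the function $e^+$ is non-decreasing and vanishes at $\alpha$, while $e^-$ is non-increasing and vanishes at $\beta$. Both are positive at $\nu$. Let
$$E=D-\min(\eta,e^+,e^-).$$
Then $E=D$ at $\alpha$ and $\beta$, and $d_i\le E$ for indices of type (A). For an index of type (B),
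$$E-q_i=\max(u_i-\eta,\ u_i-e^+,\ u_i-e^-)$$
is a maximum of three functions that are monotone in the same direction as $u_i$. Lemma 8 gives $D(\nu)\le E(\nu)<D(\nu)$, a contradiction. ∎

**Lemma 10.** *The interval $K$ is covered by at most $8(n+2)$ intervals, each of which is a singleton, is reducible, or satisfies $V\ge z$.*

*Proof.* Fix an index $i$ and $\alpha<\beta$ in $K$. Lemma 8, with $E=q_i+\max(u_i(\alpha),u_i(\beta))$, shows that
$$u_i\le\max(u_i(\alpha),u_i(\beta))\quad\text{on }[\alpha,\beta].$$
Hence the points $\nu$ such that $u_i(\nu')<u_i(\nu)$ for some $\nu'>\nu$ form an initial segment of $K$, on which $u_i$ is non-increasing. On the rest of $K$ it is non-decreasing. So $K$ splits into at most $n+2$ intervals on which all $u_i$ are monotone.

Take one of these intervals, set its endpoints aside, and let $(a,a')$ be its interior. For each $\nu\in(a,a')$, some $u_i$ is constant on $(a,\nu]$ or on $[\nu,a')$. Otherwise, for $\alpha$ and $\beta$ close enough to $a$ and $a'$, all indices would be of type (B), contrary to Lemma 9. There are finitely many indices, so $(a,a')$ is covered by two intervals on each of which some $u_i$ is constant.

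Let $J$ be one of these two intervals. On $J$, every $u_i$ is constant or strictly monotone. Let $P$ be the set of indices for which it is constant. For $i\in P$, the function $D-d_i=u_i+h_i$ is monotone and non-negative. Its zeros therefore form an initial or a final segment of $J$.

At most one point of $J$ lies outside all these segments. Indeed, if $\alpha<\beta$ were two such points, then on $[\alpha,\beta]$ the indices of $P$ would be of type (A) for some $\eta$, and the others of type (B). So $J$ is covered by one point, the longest initial segment and the longest final segment.

On the segment of $i\in P$, the function $h_i=-u_i$ is constant. If $i\ne0$, the segment is reducible. If $i=0$, then $D=0$ on it, and Lemma 8 with $\alpha=\beta$ gives $V\ge z$.

We have used at most $2+2\cdot3=8$ intervals for each of the initial $n+2$. ∎

**The value has finitely many pieces.** We now combine the two bounds. Let $\kappa$ be the number of cells, and put $C=2+(9n+16)Z$.

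**Proposition 11.** *The interval $[0,1]$ splits into at most $\kappa C^n$ elementary intervals.*

*Proof.* We prove the following statement by induction on $k$. If $J$ is an interval inside a cell, $h_\ell$ is constant on $J$ for all $\ell\in S$, and $|N\setminus S|\le k$, then $J$ splits into at most $C^k$ elementary intervals. The proposition is the case $S=\emptyset$. It suffices to find a cover, since a cover by intervals can be shrunk to a partition. Lemma 5 gives the case $k=0$.

Let $k>0$. By monotonicity, each $h_\ell$ equals $-\infty$ on an initial or a final segment of $J$, possibly empty. After removing at most two reducible intervals, we are left with an interval $J'$ on which all $h_\ell$, $\ell\notin S$, are finite. The induction hypothesis applies to reducible intervals. So it remains to split $J'$ into $r=(C-2)C^{k-1}$ elementary intervals.

*Assume first that $J'$ is compact.* For $\ell\in S$, let $b_\ell$ be the value of $h_\ell$. For $\ell\notin S$, choose a real $b_\ell<\min_{J'}h_\ell$. Lemma 6 splits $J'$ into at most $Z$ intervals on which $z=z^{S,b}$ satisfies (i) and (ii).

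Apply Lemmas 7 and 10 to the interior of one of them. Its endpoints are already accounted for in the count of Lemma 10. We obtain a cover by at most $n+8(n+2)=9n+16$ intervals, each of which is a singleton, is reducible, or satisfies $V=z$.

An interval on which $V=z$ is elementary. Indeed, $V_\ell>b_\ell-R_\ell$ for $\ell\in N_{\sf Max}\setminus S$, so $V(\nu)$ remains a fixed point when the exits are removed. Removing them cannot increase the greatest fixed point. Lemma 5 and the induction hypothesis deal with the other intervals, and we get the bound $r$.

*Now let $J'$ be arbitrary.* A splitting into at most $r$ elementary intervals amounts to a map $\nu\mapsto(m(\nu),S(\nu))\in\{1,\dots,r\}\times2^N$ such that:

- $m$ is non-decreasing;
- $V(\nu)=z^{S(\nu),b}(\nu)$, where $b_\ell=h_\ell(\nu)$ on $S(\nu)$ and $b_\ell=-\infty$ elsewhere;
- if $m(\nu)=m(\nu')$, then $S(\nu)=S(\nu')$ and $h_\ell(\nu)=h_\ell(\nu')$ for all $\ell\in S(\nu)$.

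Each of these constraints involves at most two points. By the compact case, every finite set of them can be satisfied. A product of finite sets is compact, so they can all be satisfied at once. ∎

**Computing the value functions.** Proposition 11 does not tell us the intervals or the constants $b$. It does bound their number, which allows us to quantify over them.

*Proof of Theorem 1.* Determinacy is part of Proposition 2. Let $\theta$ range over the descriptions of a partition of $[0,1]$ into at most $\kappa C^n$ intervals, together with a pair $(S,b)$ for each interval. Such a description is a tuple of reals of fixed length. Let $Y^\theta$ be the function equal to the corresponding $z^{S,b}$ on each interval.

The family $(Y^\theta)_\theta$ is definable, and $Y^\theta\le F(Y^\theta)$ is a first-order condition on $\theta$. The function $V$ is the greatest subsolution, and it belongs to the family by Proposition 11. Therefore
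$$V_\ell(\nu)\ge t\iff\exists\theta\ \big(Y^\theta\le F(Y^\theta)\ \wedge\ Y^\theta_\ell(\nu)\ge t\big).$$
Together with Proposition 2, this defines $\sf Val$. For an effective game, the cells, $W$, $B$ and $Z$ are computable. So this formula can be written down, and comparisons of a value with a rational threshold can be decided. ∎

**Corollary 12.**

*(i) The maximal and minimal reachability probabilities of a probabilistic timed automaton with one clock and semialgebraic clock-dependent probabilities are computable algebraic numbers. No initialisation condition is needed.*

*(ii) Consider PHGs with semialgebraic guards, transition data and final costs, whose locations have semialgebraic flows $\dot x=f(x)$ and price-rates $r(x)$ as in Section 2. Their value functions are piecewise continuous and piecewise monotone, with finitely many pieces. If the $f$ and $r$ are polynomials with rational coefficients, the value problem is decidable when the $f$ are constant. It is decidable under Schanuel's conjecture when the $f$ are affine.*

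*Proof.* (i) Turn probabilistic edges into random locations, encode resets as in Section 2, and give all choices to Min or all to Max. If the clock is unbounded, first apply the change of variable $x\mapsto x/(1+x)$.

(ii) The primitives of $r/f$ are definable in the Pfaffian closure of the real field, which is o-minimal [21]. For polynomial $r$ and constant $f$, they are polynomials. For affine $f$, they are definable in the real exponential field. That structure is o-minimal [25], and its theory is decidable under Schanuel's conjecture [18]. ∎

## 5 Back to linear games and SPTGs

**An exponential upper bound.** A PHG is *linear* if its potentials, prices and finite final costs are affine, its probabilities are constant, and its guards are intervals. All its numbers are rationals written in binary. A *cutpoint* of a piecewise affine function is a point near which it is not affine.

**Theorem 13.** *The value functions of a linear PHG of size $m$ are piecewise affine or infinite, with rational coefficients and at most $2^{O(m^2)}$ cutpoints, all rational. Deciding whether ${\sf Val}(\ell,\nu)\ge c$, for rational $\nu$ and $c$, is in NEXPTIME.*

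*Proof.* Fix $S$, $b$ and an open cell. Choose a set $A$ of locations, and set $y_\ell=-\infty$ outside $A$. In each location of Max in $A\setminus S$, replace the maximum by one chosen alternative, either a transition or the exit. The condition $y\le G^{S,b}_\nu(y)$ then becomes unsatisfiable, or becomes a system of $O(m)$ linear inequalities over $\mathbb R^A$. The matrix of this system depends on neither $\nu$ nor $b$, and its right-hand side is affine in $\nu$.

Every solution of such a system is at most $z^{S,b}(\nu)$, and $z^{S,b}(\nu)$ solves one of them. Being the greatest point of that polyhedron, it is a vertex. So $z^{S,b}(\nu)$ is the greatest feasible one among $2^{O(m)}$ basic solutions. Each of them is affine in $\nu$, has rational slopes of polynomial size, and is feasible on an interval.

Cut the cell at the ends of these intervals and at the points where components of two basic solutions cross. Then $z^{S,b}$ is affine on each of the $2^{O(m)}$ pieces. Thus we may take $Z=2^{O(m)}$, and Proposition 11 gives the bound on the number of pieces of $V$.

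Now fix the number of pieces, the slopes and the infinite components of a piecewise affine function $Y$. Treat its breakpoints and intercepts as unknowns. The condition $Y\le F(Y)$ is a formula of linear real arithmetic, of exponential size, with a bounded number of nested quantifiers. These can be eliminated with polynomial blow-up [12].

As in the proof of Theorem 1, it follows that $V$ is definable in $(\mathbb R,+,<,1)$, which gives rationality. To verify that $V_\ell(\nu)\ge c$, guess the data fixed above, and check that some such subsolution has $Y_\ell(\nu)\ge c$. This is an existential sentence of linear arithmetic of exponential size, and that theory is in NP. Finally, $W$ and $B$ are computed in polynomial time in Appendix A. ∎

**Small weights do not help.** The SPTGs of [8] are deterministic linear PHGs in which all directions are $+1$ or $0$ and all guards are $[0,1]$. Their transition prices are integers, and $R_\ell(\nu)=\pi(\ell)\nu$ for an integer rate $\pi(\ell)$.

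Fearnley, Ibsen-Jensen and Savani [11] obtain exponentially many cutpoints by repeatedly doubling a wave, and evaluate Boolean formulas on its peaks. Their doubling relies on transition prices $2^{-i}$, which become exponentially large when scaled to integers. We follow their plan, but we double the wave by waiting.

**Theorem 14.** *For every $n$ there is an acyclic SPTG with $O(n^2\log n)$ locations in which some value function has at least $2^n$ cutpoints. Its transition prices are $0$, its rates and final costs are non-negative, and all its numbers are integers of absolute value $O(n^2\log n)$. Moreover, computing ${\sf Val}(\ell,0)$ is NP-hard for acyclic SPTGs whose numbers are written in unary.*

In particular, the affine pieces of the value functions cannot be computed in pseudo-polynomial time, contrary to [9]. Unless P = NP, neither can a single value.

Fix an integer $T$, and view values as functions of $s=T(1-\nu)\in[0,T]$. Final locations provide affine functions, and urgent locations provide $\min$ and $\max$. Consider a non-urgent location of rate $cT$ with a single successor, of value $f$. Depending on whether it belongs to Min or to Max, its value is
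$$\mathsf U_cf(s)=\min_{s'\le s}\big(f(s')+c(s-s')\big)\qquad\text{or}\qquad \mathsf D_cf(s)=\max_{s'\le s}\big(f(s')+c(s-s')\big).$$
So it suffices to build a circuit from these operations. We first need precise constants. The next lemma is proved in Appendix B.

**Lemma 15.** *Let $k\le T$, and let $y\in[0,1)$ be a multiple of $2^{-k}$. A circuit of size $O(k)$, with integer coefficients $O(k)$ and subscripts $c\in\{-1,0,1\}$, computes a function with values in $[0,1]$ that equals $y$ on $[k,T]$.*

*Proof of Theorem 14.* Let $Q$ be the least power of two with $Q\ge8(n+1)^2$. Put
$$a_i=n+1-i,\qquad H_i=Q^{-i},\qquad \varepsilon_i=2H_{i+1},\qquad t_0=1,\qquad t_{i+1}=t_i-a_i\varepsilon_i.$$
Then $H_i\ge4a_i^2\varepsilon_i$, and the intervals $[t_i-H_i,t_i]$, $0\le i\le n$, are nested in $[0,1]$.

Let $X$ be a finite set whose points are at least $2H_i/a_i$ apart. The *comb of level $i$* over $X$ is the function
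$$s\mapsto\max\big(t_i-H_i,\ t_i-a_i\operatorname{dist}(s,X)\big).$$
It has a triangular tooth of half-width $H_i/a_i$ at each point of $X$.

*Doubling a comb.* For the moment, suppose that exact constant functions are available. Let $f$ be the comb of level $i<n$ over $X$. Write $a=a_i$, $c=a-1\ge1$ and $\varepsilon=\varepsilon_i$. Define
$$P^0f=\max\big(t_{i+1}-H_{i+1},\ \mathsf D_{-c}\mathsf U_c\max(f,\ t_i-a(a+c)\varepsilon)\big),$$
$$P^1f=\max\big(t_{i+1}-H_{i+1},\ \mathsf U_c\mathsf D_{-c}\max(f,\ t_i-2a^2\varepsilon)\big).$$
Take the apex of a tooth as origin, with abscissa $u$. The tooth is $-a|u|$, and its half-width is at least $4a\varepsilon$.

- In $P^0$, the operator $\mathsf U_c$ leaves the inner constant at $u=-(a+c)\varepsilon$, along the line $cu-(a+c)\varepsilon$. This line meets the falling edge at $(\varepsilon,-a\varepsilon)$. From there, $\mathsf D_{-c}$ descends with slope $-c$, and returns to the inner constant at $u=(2a+1)\varepsilon$.
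- In $P^1$, the operator $\mathsf D_{-c}$ replaces the falling edge by $-cu$, which returns to the inner constant at $u=2a^2\varepsilon/c$. Then $\mathsf U_c$ replaces the rising edge by $cu-2a\varepsilon$. The two edges meet at $(\varepsilon+\varepsilon/c,\,-a\varepsilon)$.

Both returns occur at some $u\le4a\varepsilon$, so distinct teeth do not interact. The outer constant has height $-a\varepsilon-\varepsilon/2$, which is above both inner ones. Hence $P^0f$ and $P^1f$ are the combs of level $i+1$ over $X+\varepsilon$ and over $X+\varepsilon+\varepsilon/c$.

The two new teeth lie within the base of the old one, and their apexes are $\varepsilon/c=2H_{i+1}/a_{i+1}$ apart. So $\max(P^0f,P^1f)$ is a comb of level $i+1$ with $2|X|$ teeth.

*Removing the exact constants.* Let $k=n\log_2Q$, $s_0=k+2n+1$ and $T=s_0+1$. Start from the comb $\max(0,1-(n+1)|s-s_0|)$, which is built from affine functions with integer coefficients, and double it $n$ times. The $3n$ constants that we use are multiples of $2^{-k}$ in $[0,1)$. Replace them by the functions of Lemma 15.

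All functions in the doubling stages still take values in $[0,1]$. For such an $f$ and for $c\ge1$, the numbers $\mathsf U_cf(s)$ and $\mathsf D_{-c}f(s)$ depend only on the restriction of $f$ to $[s-1,s]$. So the output is unchanged on $[k+2n,T]$, and this interval contains all $2^n$ teeth.

The circuit has size $O(nk)=O(n^2\log n)$, and the numbers of the game are $O(nT)=O(n^2\log n)$. To make the weights non-negative, add $nT$ to every rate, and add $ns$ plus a common constant $O(nT)$ to every final cost. This adds the same affine function to all values, so it preserves cutpoints.

*Hardness.* The $2^n$ teeth are indexed by the words $w\in\{0,1\}^n$ that record the choices between $P^0$ and $P^1$. Using only $P^e$ in the $j$-th doubling gives the comb of the teeth with $w_j=e$. On such combs, $\min$ and $\max$ act as intersection and union.

From a formula in conjunctive normal form we thus build, in polynomial time, a function $f$ that agrees on $[s_0-1,T]$ with the comb of its satisfying assignments. All apexes lie to the right of $s_0$. Hence the value of $\mathsf D_0\min(f,\ s-s_0+1)$ at $s=T$, that is at $\nu=0$, is $t_n$ if the formula is satisfiable. Otherwise it is at most $t_n-H_n$. ∎

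## A Determinacy and the greatest subsolution: proof of Proposition 2

We first treat the expected cost.

**The set $W$ and the bound $B$.** Configurations with the same location and cell can take the same transitions into the same cells. This gives a finite turn-based stochastic game graph, with $k$ states, say. The classical algorithm for almost-sure reachability [2] works on the graph alone, in polynomial time. It returns a set $W$, containing the final states, with three properties:

- neither Max nor a random move can leave $W$;
- Min has a strategy that stays in $W$ and under which, from any state of $W$ and against any strategy of Max, some outcome reaches $L_f$ within $k$ moves;
- outside $W$, Max has a strategy that avoids $L_f$ with positive probability, whatever positive probabilities the random moves have.

Both values are therefore $+\infty$ outside $W$. Inside $W$, Min's strategy ends the play within the next $k$ moves with probability at least $p_0^k$. The expected length of the play is thus at most $kp_0^{-k}$.

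Take $p_0$ rational, and let the integer $\Pi$ bound the absolute values of all potentials, prices and finite final costs. Then $\overline{\sf Val}\le B_0=3\Pi kp_0^{-k}+\Pi$ on $W$. Put $B=B_0+2\Pi$. In an effective game, $p_0$ and $\Pi$ can be found by search.

**The upper value is at most $V$.** At a non-final configuration, $\overline{\sf Val}$ is at most the infimum (for Min), the supremum (for Max) or the expectation (for a random location), over all moves, of the cost of the move plus $\overline{\sf Val}$ at its target. Indeed, after the first move Min can use a strategy whose guarantee is arbitrarily close to $\overline{\sf Val}$, or arbitrarily low if that value is $-\infty$.

Let $Y$ equal $\overline{\sf Val}$ on $W$ and $-\infty$ elsewhere. From $W$, all moves considered by $F$ lead into $W$. Restricting the moves of Min only increases the infimum. The truncation at $B$ is harmless, because $R_\ell(\nu')-R_\ell(\nu)+B\ge B_0\ge Y_\ell(\nu)$. So $Y$ is a subsolution, and $\overline{\sf Val}\le V$ on $W$.

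**The lower value is at least $V$.** Let $s\in W$ with $V(s)$ finite, and let $\varepsilon>0$. Write $X_j$ for the configuration after $j$ moves and $\Sigma_j$ for the cost of these moves. Both stay constant once the play has ended.

Since $V=F(V)$, Max can choose each of his moves so that
$$\Sigma_{j+1}+V(X_{j+1})\ge \Sigma_j+V(X_j)-\varepsilon2^{-j-1}.$$
Moves of Min into $W$ satisfy the same inequality, and random moves satisfy it in expectation. In all cases $V$ remains finite. If Min leaves $W$, Max switches to the strategy that avoids $L_f$.

Consider a strategy of Min for which the payoff is not $+\infty$. The play then never leaves $W$, so
$$\mathbb E[\Sigma_j+V(X_j)]\ge V(s)-\varepsilon\qquad\text{for all }j.$$
The variables $\Sigma_j+V(X_j)$ converge almost surely to the total cost. They are bounded above by the integrable variable $\sum_i|c_i|+\sup V$. By Fatou's lemma, the payoff is at least $V(s)-\varepsilon$. Hence $\overline{\sf Val}\le V\le\underline{\sf Val}$ on $W$, as required.

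**The reachability payoff.** Let $W$ be the set of all configurations, and let $B=0$. Since $\overline{\sf Val}\le0$, the same argument shows that $\overline{\sf Val}$ is a subsolution. Conversely, Max's strategy above ensures that $\mathbb E[V(X_j)]\ge V(s)-\varepsilon$. We have $V\le0$ everywhere and $V=-1$ on final configurations. So $-\Pr(X_j\text{ is final})\ge V(s)-\varepsilon$, and we let $j$ tend to infinity. ∎

## B Constants from small weights: proof of Lemma 15

Suppose that $f$ equals $y\in[0,1]$ on $[j,T]$, where $j\le T-1$ is an integer. Put $u=s-j$ and
$$f^+=\mathsf D_0\min\big(2-3u,\ \mathsf D_1\min(f,3u)\big).$$
We have $\min(f,3u)\le u+2y/3$ everywhere, with equality at $u=y/3$. Hence $\mathsf D_1\min(f,3u)\le u+2y/3$, with equality for $u\ge y/3$.

The line $u+2y/3$ meets $2-3u$ at $u=1/2-y/6\in[y/3,1]$, at height $(1+y)/2$. Since $\mathsf D_0$ is the running maximum, $f^+$ equals $(1+y)/2$ on $[j+1,T]$.

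By symmetry,
$$f^-=1-(1-f)^+=\mathsf U_0\max\big(3u-1,\ \mathsf U_{-1}\max(f,1-3u)\big)$$
equals $y/2$ on $[j+1,T]$.

Start from the function $0$ and apply these two constructions for $j=0,\dots,k-1$, following the binary digits of the required constant from the least significant one. Finally, take the minimum with $1$ and the maximum with $0$. ∎
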